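\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{slem}[thm]{Sublemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\ca}{\mathcal}
\newcommand{\wangle}{\tilde\angle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title{Local topology of limits of manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the local topological description of Gromov--Hausdorff limits of compact manifolds with boundary, under lower bounds on the sectional curvatures of the manifolds and their boundaries and on the second fundamental forms, and an upper diameter bound. Near every thin point the limit is a singular interval bundle over the tangent cone, pinched over a closed set. This was known at regular thin points. The result proves a conjecture of Yamaguchi and Zhang, and it also covers the cusps and the single singular points, which their conjecture leaves out.
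\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\ge2$, $\kappa,\nu\in\R$, $\lambda\ge0$ and $d>0$. Let $N$ be a Gromov--Hausdorff limit of compact Riemannian $n$-manifolds $M_i$ with boundary such that
\begin{equation}\label{eq:class}
K_{M_i}\ge\kappa,\quad K_{\pa M_i}\ge\nu,\quad \Pi_{\pa M_i}\ge-\lambda,\quad {\rm diam}(M_i)\le d.
\end{equation}
Collapse is allowed. The study of these limits goes back to Wong \cite{W}. Our aim is to identify a neighborhood of each point of $N$ up to homeomorphism.

If the inradii of $M_i$ tend to $0$, then $N$ is an Alexandrov space \cite{YZ0}, and it is locally homeomorphic to its tangent cones by Perelman's theorem \cite{P1}. We therefore assume that the inradii have a positive lower bound, and put $m=\dim N$.

We use the terminology of Yamaguchi and Zhang \cite{YZ1,YZ2}. Along a subsequence, $\pa M_i$ converges to a subset $N_0\subset N$, and, with its length metric, to a finite union $C_0$ of $(m-1)$-dimensional Alexandrov spaces. The inclusions converge to a surjection
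\[
\eta_0:C_0\to N_0
\]
whose fibers have one or two points. Accordingly, a point $x\in N_0$ is \emph{single} or \emph{double}. It is \emph{thin} if $\Sigma_x(N_0)=\Sigma_x(N)$, and \emph{thick} otherwise. Let $Z$ be the set of thin points and $\tilde Z=\eta_0^{-1}(Z)$. For $x\in Z$ put
\[
K_x=\bigsqcup_{p\in\eta_0^{-1}(x)}T_p(C_0).
\]
The differential of $\eta_0$ is the quotient map by an isometric involution $\sigma_x$ of $K_x$, and $T_x(N)=T_x(N_0)=K_x/\sigma_x$. There are three kinds of thin points:
\begin{enumerate}
\item[(a)] $x$ is double, and $\sigma_x$ exchanges two cones;
\item[(b)] $x$ is single, and $\sigma_x$ is the identity;
\item[(c)] $x$ is single, and $\sigma_x$ is not the identity.
\end{enumerate}
At a single point, $\sigma_x$ is the cone over the map $f_*$ of \cite{YZ1}. The points of kind (c) are the \emph{single singular points} and the \emph{cusps}, denoted there by $\ca S^1\cup\ca C$.

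Perelman's theorem applies at the points of $N\setminus N_0$. A thick point also has a neighborhood homeomorphic to its tangent cone \cite[Theorem 1.3]{YZ2}. At a thin point this is false in general. If $x$ is thin and $\Sigma_x(N_0)$ is the unit sphere, a neighborhood of $x$ is almost isometric to the region under the graph of a nonnegative function on a ball in $\R^{m-1}$ \cite[Theorem 1.5]{YZ2}. Yamaguchi and Zhang conjectured that the same description holds up to homeomorphism, over a ball in $T_x(N_0)$, at all points of kinds (a) and (b) \cite[Conjecture 5.17]{YZ2}. They proposed no model for kind (c). At singular thin points, their results concern Lipschitz homotopy only \cite[Theorems 1.7, 1.12, 1.13]{YZ2}.

\head{Local structure of $N$.}
Given a space $U$ with an involution $F$ and a continuous $F$-invariant function $g\ge0$, set
\[
G(U,F,g)=\{(a,t)\in U\times\R\mid |t|\le g(a)\}\big/(a,t)\sim(Fa,-t).
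\]
This is a singular interval bundle over $U/F$ whose fibers over $\{g=0\}$ are pinched to points. Rescaling the fibers shows that its topology depends on $g$ only through the zero set. Let $K_x(\e)$ be the closed $\e$-neighborhood of the vertices of $K_x$.

\begin{thm}\label{thm:local}
For every thin point $x$ there are $\e>0$, a continuous $\sigma_x$-invariant function $g:K_x(\e)\to[0,\infty)$ vanishing at the vertices, and a homeomorphism
\[
G(K_x(\e),\sigma_x,g)\to W
\]
onto a closed neighborhood $W$ of $x$ in $N$. It maps the vertex to $x$, the set $\{|t|=g\}$ onto $W\cap N_0$, and the set $\{g=0\}$ onto $W\cap Z$. The Lipschitz constant of $g$ can be taken arbitrarily small.
\end{thm}

Together with the results recalled above, this gives a model at every point of $N$. In cases (a) and (b) the model is the region between two graphs over $T_x(N_0)$, so we obtain the following.

\begin{cor}\label{cor:conj}
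Conjecture 5.17 of \cite{YZ2} holds: a point of kind {\rm(a)} or {\rm(b)} has a closed neighborhood homeomorphic to
$\{(y,t)\mid 0\le t\le g(y)\}$, where $y$ ranges over a closed ball about the vertex of $T_x(N_0)$ and $g\ge0$ is Lipschitz.
\end{cor}

\head{Structure along the thin set.}
The local models are restrictions of a single bundle.

\begin{thm}\label{thm:global}
There are an open neighborhood $U$ of $\tilde Z$ in $C_0$, a continuous involution $F$ of $U$, and a continuous $F$-invariant function $g\ge0$ with zero set $\tilde Z$, such that the following hold.
\begin{enumerate}
\item There is a homeomorphism $\Psi$ of $G(U,F,g)$ onto an open neighborhood of $Z$ in $N$. It satisfies $\Psi[p,g(p)]=\eta_0(p)$ and $\Psi^{-1}(N_0)=\{|t|=g\}$.
\item For each $x\in Z$, an invariant neighborhood of $\eta_0^{-1}(x)$ in $(U,F)$ is equivariantly homeomorphic to an invariant neighborhood of the vertices in $(K_x,\sigma_x)$, with $\eta_0^{-1}(x)$ going to the vertices.
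\end{enumerate}
\end{thm}

\head{Local structure of $N_0$.}
The next corollary extends the topological content of \cite[Theorem 1.2]{YZ2} from the regular points to all points of $N_0$.

\begin{cor}\label{cor:N0}
A thick point $x=\eta_0(p)$ has a neighborhood in $N_0$ homeomorphic to $T_p(C_0)$. A thin point $x$ has a neighborhood in $N_0$ obtained from $K_x(\e)$ by identifying $a$ with $\sigma_x(a)$ for all $a$ in a closed invariant set.
\end{cor}

\begin{rem}
(1) The zero set of $g$ can be an arbitrary closed invariant set, in each of the three cases. See Example \ref{ex:sharp}.

(2) Our statements are topological. Lebedeva \cite{Le} has recently proved bi-Lipschitz stability for Alexandrov spaces. We do not use her theorem, and we do not know whether the homeomorphism in Theorem \ref{thm:local} can be made bi-Lipschitz for a suitable $g$.
\end{rem}

\head{Basic strategy.}
Near $Z$, every blow-up limit of $C_0$ above a certain scale $\rho$ carries an isometric involution, although $C_0$ itself need not. The function $\rho$ vanishes exactly on $Z$. We glue these involutions at scale $\rho$ to obtain $F$. For this we run Perelman's gluing argument, as presented by Kapovitch \cite{K2}, on a Whitney cover. A Lipschitz form of such gluing appears in \cite{Le}.

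The main difficulty is Theorem \ref{thm:global}(2). The involution $F$ is built from infinitely many scales, so its fixed set might be wild. As in the Reifenberg theorem of Cheeger and Colding \cite{CC}, we compare approximating spaces at dyadic scales. Without Lipschitz control, the resulting limit map need not be injective. We correct it by reverse induction on the number of strainers, combined with Bing's shrinking method \cite{Bi} in the Baire category form of Edwards \cite{E}.

Section \ref{sec:pre} collects the results we quote. Section \ref{sec:blow} describes the blow-up limits near $Z$, and Section \ref{sec:glue} develops the gluing. The induction occupies Section \ref{sec:stab}. The results stated above are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

\head{Notations and conventions.}
We write $|x,y|$ for the distance, $B(x,r)$ for the open ball, and $Y/r$ for the space $Y$ with distances divided by $r$. Distinct components of a space are at infinite distance. The symbol $\tau(\delta)$ denotes a function, varying from line to line, that tends to $0$ with $\delta$. It depends only on the spaces $Y$ and $C_0$ below and on the parameters shown as subscripts. The number $\delta>0$ is always assumed to be small. Maps into a convergent sequence of spaces \emph{tend to the approximations} if they are uniformly $o(1)$-close to the given Gromov--Hausdorff approximations.

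\head{Alexandrov spaces.}
See \cite{BGP} for strainers and \cite{PP} for extremal subsets. We rely on two theorems.

\begin{thm}[\cite{P1}, {\cite[Section 7 and Theorem 9.2]{K2}}]\label{thm:stability}
Let compact Alexandrov spaces $B_i$ with a common lower curvature bound converge to $B$ without collapse, and let extremal subsets $E_i\subset B_i$ converge to $E$. For large $i$ there are homeomorphisms $(B,E)\to(B_i,E_i)$ tending to the approximations.

For a noncollapsing pointed convergence $(B_i,o_i)\to(B,o)$ of complete Alexandrov spaces and any $R>0$, there are open embeddings $B(o,R+1)\to B_i$ that tend to the approximations and whose images contain $B(o_i,R)$.
\end{thm}

\begin{thm}[\cite{S}; see {\cite[Sections 4 and 9]{K2}}]\label{thm:deform}
Let $(B,E)=\R^k\times(B',E')$, where $E'$ is an extremal subset of an Alexandrov space $B'$. Let $O\subset B$ be open and $A\subset O$ compact. Suppose that open embeddings $h_i:O\to B$ converge uniformly to the inclusion, preserve the $\R^k$-coordinate, and satisfy $h_i^{-1}(E)=E\cap O$. Then for large $i$ there are homeomorphisms $g_i$ of $(B,E)$ that preserve the $\R^k$-coordinate, converge uniformly to the identity, equal $h_i$ on $A$, and equal the identity outside a fixed compact subset of $O$.
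\end{thm}

We also use the following facts.
\begin{enumerate}
\item[(A1)] The fixed set of an isometric involution projects to an extremal subset $E$ of the quotient. For a proper extremal subset $E$ of a compact Alexandrov space, the gradient of $|\cdot,E|$ has norm bounded away from $0$ on $\{0<|\cdot,E|<\e\}$ for some $\e>0$ (\cite{PP}, \cite[Section 4.1]{Pt}).
\item[(A2)] Let $B_i\to B$ without collapse. Each $b\in B$ is the maximum point of a strictly concave function defined near $b$, which is a uniform limit of strictly concave functions on corresponding balls in $B_i$ (\cite{P2,K1}). Suppose that the spaces are nonnegatively curved and $B$ has Euclidean volume growth. Then any ball in $B$ lies in the interior of a compact convex superlevel set of a concave function that lifts to $B_i$ in the same way (\cite[4.3]{PP}, \cite[Section 3, Step 1]{FMY}).
\item[(A3)] If the distance function from a closed set has positive derivative in some direction at a point, then near that point it is topologically the projection of a product onto an interval \cite{P2}.
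\item[(A4)] Let $(a,b)$ be a $(1,\delta)$-strainer at $z$. For $y,y'$ close enough to $z$, both $|\wangle ayy'-\angle ayy'|$ and $|\wangle ayy'+\wangle byy'-\pi|$ are at most $\tau(\delta)$ \cite[Lemma 5.6]{BGP}.
\end{enumerate}

\head{Limit spaces.}
The following facts, from \cite{W,YZ0,YZ1}, are summarized in \cite[Sections 3--5]{YZ2}.
\begin{enumerate}
\item[(L1)] The space $N$ is bi-Lipschitz homeomorphic to a closed subset $X$ of a compact $m$-dimensional Alexandrov space $Y$, with $N_0$ corresponding to the topological boundary $X_0$ of $X$. The map $\eta_0$ extends to a $1$-Lipschitz map $\eta:C_0\times[0,t_0]\to Y$. Here the domain has a warped metric whose smooth warping function equals $1$ at $t=0$. The map $\eta$ is a bijective local isometry from $\{t>0\}$ onto $Y\setminus X$, and $|\eta(p,t),X|=t$. The geodesics $t\mapsto\eta(p,t)$ are called \emph{perpendiculars}.
\item[(L2)] A point $x\in X_0$ is thin if and only if every direction in $\Sigma_x(Y)$ makes an angle at most $\pi/2$ with some perpendicular at $x$. Double points are thin.
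\item[(L3)] A unit speed shortest path $\gamma$ of $Y$ joining $x,y\in X$ satisfies $|\gamma(t),X|\le c\,t\,|x,y|$ for a constant $c$.
\item[(L4)] For $x\in X_0$, the spaces $(X/r,x)$ converge as $r\to0$ to a subcone of $T_x(Y)$. The rescalings of $\eta_0$ at any $p\in C_0$ converge to a unique map $d\eta_0$ of tangent cones.
\end{enumerate}
From now on we identify $N$ with $X$, and use the metric of $Y$ on $X$ and $X_0$. We assume $Z\neq\emptyset$, which forces $m\ge2$.

\section{Blow-up limits near thin points}\label{sec:blow}

Put $u=|\,\cdot\,,\eta(C_0\times\{t_0\})|-t_0$. Then $u(\eta(p,t))=-t$, and $u=|\cdot,X_0|$ on $X$.

\begin{lem}\label{lem:thin}
The set $Z$ is compact, and $u\le c\,|\cdot,Z|^2$ on $Y$ for a constant $c$.
\end{lem}
\begin{proof}
If $z$ is thin, (L2) and hinge comparison give $u\le c\,|\cdot,z|^2$, with $c$ independent of $z$. Conversely, this inequality at $z\in X_0$ implies $d_zu\le0$, so $z$ is thin by the first variation formula. The inequality passes to limits of $z$.
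\end{proof}

Our basic scale is
\[
\rho=\min\{|\cdot,Z|^{3/2},\rho_0\}.
\]
The constant $0<\rho_0<t_0/2$ is chosen so that $\rho$ is $(c_0/10)$-Lipschitz, where $c_0<1$ is the constant of Proposition \ref{prop:exist} below. The local Lipschitz constant of $\rho$ tends to $0$ near $Z$.

The next result is a local form of the description of inradius collapse in \cite{YZ0}. We include a direct proof.

\begin{prop}\label{prop:blow}
Let $y_i\in X_0$ and $r_i\to0$, with $r_i\ge\rho(y_i)$. Along a subsequence, the part of $C_0/r_i$ over bounded neighborhoods of $y_i$ converges to a space $Q$ with an isometric involution $\sigma$. Either $Q$ is connected, or it has two components exchanged by $\sigma$. Moreover, $(Y/r_i,y_i)$ converges to
\[
\hat Q=(Q\times\R)/(a,t)\sim(\sigma a,-t),
\]
the sets $X$ and $X_0$ converge to $Q/\sigma=\{t=0\}$, and $\eta$ converges to the quotient map.
\end{prop}
\begin{proof}
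Take limits along an ultrafilter. Let $Q$ consist of the limits of all sequences $p_i\in C_0/r_i$ with $|\eta_0(p_i),y_i|=O(r_i)$. Each component of $Q$ is a blow-up limit of $C_0$. Denote the limits of $Y,X$ by $Y_\infty,X_\infty$, and keep the symbols $u,\eta,\eta_0$ for the limit maps.

By Lemma \ref{lem:thin}, $u\le O(r_i^{4/3})$ on $B(y_i,Rr_i)$ for fixed $R$. Hence $u\le0$ on $Y_\infty$, and $X_\infty=\{u=0\}=\eta_0(Q)$. The function $u$ is concave, being a limit of distance functions from receding sets. The map $\eta$ is $1$-Lipschitz on the product $Q\times[0,\infty)$. Paths avoiding $X$ lift to the collar, so $\eta$ is a bijective local isometry from $Q\times(0,\infty)$ onto $\{u<0\}$. By the first variation formula, at points of $X_\infty$,
\begin{equation}\label{eq:du}
du(v)=\min_\xi\,(-\cos\angle(\xi,v)),
\end{equation}
where $\xi$ ranges over the perpendicular directions.

Suppose $a\ne b$ and $\eta_0(a)=\eta_0(b)$. For small $t$, the open $t$-balls about $(a,t)$ and $(b,t)$ are disjoint. Their images are the open $t$-balls about $\eta(a,t)$ and $\eta(b,t)$, so these are disjoint too. Thus the two perpendiculars are opposite, and each fiber of $\eta_0$ has at most two points. Define $\sigma$ by $\eta_0^{-1}(\eta_0(a))=\{a,\sigma a\}$.

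Consider a shortest path from $\eta(a,t)$, $t>0$, to $x\in X_\infty$. We claim that it meets $X_\infty$ only at $x$. Suppose that its first meeting point is an interior point. Before that point $u$ increases at a constant positive rate. By \eqref{eq:du}, the backward direction makes an angle less than $\pi/2$ with a perpendicular $\xi$. The forward direction $v$ therefore has $\angle(\xi,v)>\pi/2$. If $\xi$ is the only perpendicular, then $du(v)>0$, contradicting $u\le0$. If there is a second one, then $du(v)<0$, and by concavity the path never returns to $X_\infty$. This proves the claim. The path thus lifts to $Q\times[0,\infty)$, and
\begin{equation}\label{eq:pyth}
|\eta(a,t),x|^2=t^2+|a,\eta_0^{-1}(x)|^2.
\end{equation}
Letting $t\to0$ gives
\[
|\eta_0(a),\eta_0(b)|=\min\{|a,b|,|a,\sigma b|\}\qquad(a,b\in Q).
\]
Apply this identity also to the pairs $(b,a)$, $(\sigma a,b)$ and $(\sigma b,a)$. It follows that $|\sigma a,\sigma b|=|a,b|$ for all $b$ if $\sigma a=a$, and for all $b$ near $a$ otherwise. So $\sigma$ is $1$-Lipschitz on each component, and, being an involution, it is an isometry. The identity also shows that each component maps onto $X_\infty$, which gives the assertion on components.

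Finally, a shortest path between two points of $Y_\infty$ either avoids or meets $X_\infty$. By \eqref{eq:pyth},
\begin{multline}\label{eq:dist}
|\eta(a,t),\eta(b,t')|^2\\
=\min\{|a,b|^2+(t-t')^2,\ |\eta_0(a),\eta_0(b)|^2+(t+t')^2\}.
\end{multline}
This is the metric of $\hat Q$. All the limit spaces are proper, so the limits are attained along a subsequence.
\end{proof}

\head{Models and approximations.}
A \emph{$k$-model} is a pointed space $(Q,o)$ with an isometric splitting $Q=\R^k\times Q'$ and an isometric involution $\sigma$ acting only on $Q'$. We require $Q'$ to be a complete nonnegatively curved Alexandrov space, or two copies of one exchanged by $\sigma$. We also require all $s$-balls in $Q$ to have volume at least $v\,s^{\dim Q}$. Here $v>0$ is fixed in each of the dimensions $m-1$ and $m$, so small that the blow-up limits of $C_0$ and $Y$ are $0$-models, and $\hat Q$ is a $0$-model for each $(m-1)$-dimensional model $Q$. The class of $k$-models is compact, once the $\R^k$-coordinate of $o$ is normalized. Write $\Phi_Q:Q\to\R^k$ for the projection, and put
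\[
\bar d(a,b)=\min\{|a,b|,|a,\sigma b|\},\qquad Q(r)=\{a\mid \bar d(a,o)<r\}.
\]

A \emph{control system} is a $1$-Lipschitz surjection $q:P\to\bar P$ together with a map $\Phi:\bar P\to\R^k$. Our default is $q=\eta_0:C_0\to X_0$, with models of dimension $m-1$. In Section \ref{sec:proof} we also take for $q$ the identity of $C_0$ or of $Y$, with $k=0$ and with models of the same dimension having trivial involution. In all cases $\bar P$ is doubling.

\begin{defn}
Let $y\in\bar P$ and $r>0$, and let $Q$ be a $k$-model. A map $\alpha:Q(r)\to P$ is a \emph{$\delta$-approximation at $(y,r)$} if the following hold.
\begin{enumerate}
\item For all $a,b$, the two quantities in each of the following pairs differ by at most $\delta r$:
\begin{gather*}
\min\{|\alpha a,\alpha b|,r\}\ \text{ and }\ \min\{|a,b|,r\};\\
|q\alpha a,q\alpha b|\ \text{ and }\ \bar d(a,b);\qquad \Phi(q\alpha a)\ \text{ and }\ \Phi_Q(a).
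\end{gather*}
\item $|q\alpha(o),y|\le\delta r$, and each point of $q^{-1}(B(y,(1-\delta)r))$ is within $\delta r$ of the image of $\alpha$.
\end{enumerate}
\end{defn}

We call $\Phi=(|a_1,\cdot|,\dots,|a_k,\cdot|)$ \emph{$\delta$-straight} at $z\in Z$ if $Y$ has a $(k,\delta)$-strainer $\{(a_j,b_j)\}$ at $z$ with all its points in $X\cap B(z,\delta)$. This is an open condition on $z$, and it is vacuous for $k=0$.

\begin{lem}\label{lem:approx}
Let $\Phi$ be $\delta$-straight at $z$.
\begin{enumerate}
\item There is $r_1>0$ such that a $\tau(\delta)$-approximation at $(y,r)$ exists whenever $y\in X_0\cap B(z,r_1)$, $0<r\le r_1$ and $r\ge\rho(y)$. In particular, $k\le m-1$.
\item For $y=z$ and small $r$, one can take $Q'$ to be a cone or a pair of cones, with the base point at a vertex and with $\sigma$ permuting the vertices.
\end{enumerate}
For $k=0$ and any $\delta$, there is $r_1$ such that $\delta$-approximations exist at all $(y,r)$ with $0<r\le r_1$ and $r\ge\rho(y)$.
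\end{lem}
\begin{proof}
The last statement follows from Proposition \ref{prop:blow} by contradiction.

For (1), take counterexamples $\Phi_i,z_i,y_i,r_i$ with $\delta_i\to0$. We may take $|y_i,z_i|$ and $r_i$ as small as we wish compared with the length of the strainer. Apply Proposition \ref{prop:blow}. The geodesics from $y_i$ to the strainer points converge to $k$ mutually orthogonal lines. By (A4), $(\Phi_i-\Phi_i(y_i))/r_i$ converges to the corresponding coordinates. By (L3) the lines lie in $Q/\sigma$, so they lift to lines in each component of $Q$. By the splitting theorem, $Q=\R^k\times Q'$, and the lifted coordinates give the projection. They are $\sigma$-invariant, so $Q$ is a $k$-model. The convergence now supplies the approximations, a contradiction.

For (2), take in addition $y_i=z_i$, and $r_i$ so small that the rescaled spaces are $1/i$-close to their tangent cones. Then $Q$ is a limit of the spaces $K_{z_i}$. So it is a cone or a pair of cones based at a vertex, and the same holds for $Q'$.
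\end{proof}

\begin{lem}\label{lem:complement}
Let $\Phi$ be $\delta$-straight at $z$. If $y\in Z\setminus\{z\}$ is close enough to $z$ and $|\Phi(y)-\Phi(z)|<\delta|y,z|$, then $(\Phi,|z,\cdot|)$ is $\tau(\delta)$-straight at $y$.
\end{lem}
\begin{proof}
By (L4) there is $y'\in X$ with $|y,y'|\le2|y,z|$ and $\wangle zyy'>\pi-\delta$. The hypothesis and the law of cosines give $|\wangle a_jyz-\pi/2|\le\tau(\delta)$. By (A4), the same holds for $b_j$ and for the actual angles. The directions from $y$ to $z$ and $y'$ are almost opposite. Hence $\angle a_jyy'$ and $\angle b_jyy'$ are $\tau(\delta)$-close to $\pi/2$, and by (A4) so are the comparison angles. Add $(z,y')$ to the strainer.
\end{proof}

\begin{lem}\label{lem:sheets}
Let $\eta_0^{-1}(z)=\{p,p'\}$ with $p\ne p'$, and let $U,U'$ be closed disjoint neighborhoods of $p,p'$. There is $r_1>0$ such that the following hold for $y\in X_0\cap B(z,r_1/4)$.
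\begin{enumerate}
\item If $0<r\le r_1$ and $r\ge\rho(y)$, every $(1/100)$-approximation at $(y,r)$ sends one of $o,\sigma o$ into $U$ and the other into $U'$.
\item If $y\in Z$, then $y$ has a preimage in each of $U$ and $U'$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $r_1<|U,U'|$ such that $\eta_0^{-1}(B(z,4r_1))\subset U\cup U'$ and the last statement of Lemma \ref{lem:approx} holds with $\delta=1/100$. Consider the assertion that $\eta_0^{-1}(B(y,r/4))$ meets both $U$ and $U'$. It holds for $r=r_1$.

Suppose it holds for $r$, and let $\alpha$ be as in (1). Every point of $\eta_0^{-1}(B(y,r/4))$ is within $r/2$ of $\alpha(o)$ or $\alpha(\sigma o)$. This gives (1) for $r$. Since $\eta_0\alpha(o)$ and $\eta_0\alpha(\sigma o)$ are within $r/50$ of $y$, the assertion also holds at all scales in $[r/2,r]$. Induction proves (1), and letting $r\to0$ proves (2).
\end{proof}

\section{Gluing of equivariant charts}\label{sec:glue}

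A map between spaces with involutions and maps to $\R^k$ is \emph{admissible} if it commutes with both.

\head{Stability of models.}
Equivariant stability for compact Alexandrov spaces is due to Harvey \cite{H}. We need the following local and uniform version for involutions.

\begin{lem}\label{lem:models}
\begin{enumerate}
\item Let $\alpha:Q(r)\to P$ and $\tilde\alpha:\tilde Q(r)\to P$ be $\delta$-approximations at $(y,r)$. There is an admissible open embedding $\theta:Q(0.95r)\to\tilde Q(r)$ whose image contains $\tilde Q(0.9r)$, with $|\tilde\alpha\theta,\alpha|\le\tau(\delta)r$.
\item Let $A\subset Q(r)$ be compact and invariant, and let $O$ be its $cr$-neighborhood, $0<c<1$. If $h:O\to Q$ is an admissible open embedding $\delta r$-close to the inclusion, there is an admissible homeomorphism of $Q$ that is $\tau_c(\delta)r$-close to the identity, equals $h$ on $A$, and equals the identity outside $O$.
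\end{enumerate}
\end{lem}
\begin{proof}
We first prove the following statement.

$(*)$ If $k$-models $Q_i$ converge to $Q$, then for each $R$ there are admissible open embeddings $\theta_i:Q(R+1)\to Q_i$ that tend to the approximations and cover $Q_i(R)$.

It suffices to treat the factors $Q_i'\to Q'$. If $Q'$ is disconnected, apply Theorem \ref{thm:stability} to one component and extend by equivariance.

Suppose $Q'$ is connected. By (A2) there are compact convex sets $W_i\to W$ containing any prescribed balls. Intersecting each with its image under the involution, we make them invariant. Let $E_i\subset W_i/\sigma_i$ and $E\subset W/\sigma$ be the images of the fixed sets. Limits of fixed points are fixed. Conversely, let $b\in W$ be fixed, and take strictly concave functions $h_i\to h$ as in (A2), with $h$ maximal at $b$. Then $h_i+h_i\circ\sigma_i$ has a unique maximum point near $b$. This point is fixed by $\sigma_i$ and converges to $b$. Hence $E_i\to E$. By (A1) and Theorem \ref{thm:stability} there are homeomorphisms
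\[
\bar\theta_i:(W/\sigma,E)\to(W_i/\sigma_i,E_i)
\]
tending to the approximations. If $\sigma$ is the identity, then so is $\sigma_i$ for large $i$, since otherwise the quotient would have half the volume of $W_i$. In that case we are done.

Otherwise we lift $\bar\theta_i$. Given $\e>0$, by (A1) there is $0<\e'<\e$ such that the gradient flow of $|\cdot,E|$ pushes the complement of $E$ into $\{|\cdot,E|\ge\e'\}$ along tracks shorter than $\e$. Over the latter set the two sheets are $2\e'$ apart. So for large $i$ there is a unique lift there close to the approximations, and it is equivariant. By the covering homotopy property along the flow, it extends uniquely over the complement of $E$. It extends over $E$ by continuity. The result is an equivariant homeomorphism. Over $\{|\cdot,E|<\e'\}$ the sheets are $2\e'$-close, so the lift is $(2\e+o(1))$-close to the approximations everywhere. As $\e$ is arbitrary, $(*)$ follows.

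The same argument lifts the homeomorphisms $g_i$ of Theorem \ref{thm:deform} from $Q/\sigma$ to $Q$. A lift is determined along the short tracks by its values away from $E$. Thus, if $g_i$ agrees near a compact set with the quotient of an equivariant embedding tending to the inclusion, then for large $i$ the lift agrees with that embedding on the compact set. Hence Theorem \ref{thm:deform} holds for admissible maps of a fixed model.

Now take $r=1$ and argue by contradiction, with $\delta_i\to0$ and convergent models.

In (1), the approximations give in the limit a bijection $\beta:Q(1)\to\tilde Q(1)$ preserving $\min\{|\cdot,\cdot|,1\}$, $\bar d$ and the $\R^k$-coordinate. It preserves orbits, so it is an admissible homeomorphism. Then $\tilde\theta_i\beta\theta_i^{-1}$ has the required properties, where $\theta_i,\tilde\theta_i$ come from $(*)$.

In (2), we may assume $A_i\to A$. The maps $\theta_i^{-1}h_i\theta_i$ are defined on the $c/2$-neighborhood of $A$ and tend to the inclusion. Apply the equivariant form of Theorem \ref{thm:deform} to the closed $c/4$-neighborhood of $A$, conjugate back by $\theta_i$, and extend by the identity.
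\end{proof}

\head{Structures.}
Let $T$ be a second countable Hausdorff space with a continuous involution $\sigma$, a continuous invariant map $\Phi_T:T\to\R^k$, and a map $\pi:T\to P$. We do not require $\pi$ to be continuous. For $A\subset\bar P$, the \emph{part of $T$ over $A$} is $T|A=(q\pi)^{-1}(A)$. A \emph{scale function} is a nonnegative $(1/10)$-Lipschitz function on $\bar P$.

\begin{defn}\label{def:structure}
A \emph{$\delta$-chart at $(y,r)$} is an admissible open embedding $\theta:Q(r)\to T$ such that $\pi\theta$ is a $\delta$-approximation at $(y,r)$ and the image of $\theta$ contains $T|B(y,(1-\delta)r)$. For a scale function $\omega$, we call $T$ a \emph{$\delta$-structure at scale $\omega$ over $A$} if the following hold for all $y\in A$.
\begin{enumerate}
\item If $\omega(y)>0$, there is a $\delta$-chart at $(y,\omega(y))$.
\item If $\omega(y)=0$, each $p\in q^{-1}(y)$ has exactly one preimage in $T$, also denoted by $p$. These preimages form one orbit, on which $\Phi_T=\Phi(y)$. A sequence in $T$ converges to $p$ if and only if its $\pi$-image does.
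\end{enumerate}
An \emph{isomorphism over $A$} from $T$ to $T'$ is an admissible homeomorphism $h$ between invariant open sets containing $T|A$ and $T'|A$. Its \emph{displacement} at $t$ is $|\pi h(t),\pi(t)|$.
\end{defn}

We use three immediate consequences without further comment.
\begin{itemize}
\item A $\delta$-chart at $(y,r)$ restricts, after a change of base point, to a $\tau_c(\delta)$-chart at $(y',r')$ if $cr\le r'\le r$ and either $y'=y$ or $|y,y'|+r'\le0.9r$.
\item Changing $\pi$ by at most $\delta r$ turns a $\delta$-chart at $(y,r)$ into a $\tau(\delta)$-chart.
\item Put $A_s=\bigcup_{y\in A}B(y,s\omega(y))$, and suppose $\omega>0$ on $A$. For fixed $0<s<s'<1$ and small $\delta$, there is an invariant open set between $T|A_s$ and $T|A_{s'}$, namely a union of smaller charts.
\end{itemize}

\begin{prop}\label{prop:unique}
Let $T,T'$ be $\delta$-structures at scale $\omega$ over $A$, where $A$ is open or $\omega>0$ on $A$. Then there is an isomorphism $h$ over $A$ with displacement at most $\tau(\delta)\omega$.

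If $\omega>0$ on $A$, $D\subset A$, and $h_0$ is an isomorphism over $D_{1/2}$ with displacement at most $\delta\omega$, then we can arrange that $h=h_0$ over $D$.
\end{prop}
\begin{proof}
Assume first that $\omega>0$ on $A$. Choose a maximal set $\{y_\alpha\}\subset A$ with
\[
|y_\alpha,y_\beta|\ge\min\{\omega(y_\alpha),\omega(y_\beta)\}/10\qquad(\alpha\ne\beta),
\]
and put $B_\alpha(s)=B(y_\alpha,s\omega(y_\alpha))$. The balls $B_\alpha(1/8)$ cover $A$. By the doubling property, we can color the indices with a bounded number $J$ of colors so that the balls $B_\alpha(2)$ of each color are disjoint. Lemma \ref{lem:models}(1) gives isomorphisms $h_\alpha$ over $B_\alpha(0.8)$ with displacement at most $\tau(\delta)\omega$.

Let $V_j(s)$ be the union of $D_s$ and all the balls $B_\alpha(s)$ of colors at most $j$. Fix $1/2=s_0>s_1>\dots>s_J=1/4$. We construct isomorphisms $h_j$ over $V_j(s_j)$, with displacement at most $\tau(\delta)\omega$, that agree with $h_0$ over $D$.

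Given $h_j$, fix $s_{j+1}<s''<s'<s_j$, and let $\alpha$ have color $j+1$. In the chart at $y_\alpha$, the map $h_\alpha^{-1}h_j$ is close to the inclusion. It is defined on a neighborhood, of definite relative size, of the part over $V_j(s')\cap B_\alpha(0.6)$. By Lemma \ref{lem:models}(2), we can precompose $h_\alpha$ with a small homeomorphism so that
\begin{equation}\label{eq:agree}
h_\alpha=h_j\quad\text{over }V_j(s')\cap B_\alpha(0.6).
\end{equation}
Restrict $h_j$ to an invariant open set between the parts over $V_j(s'')$ and $V_j(s')$. Restrict each $h_\alpha$ to an invariant open set between the parts over $B_\alpha(s'')$ and $B_\alpha(s')$. By \eqref{eq:agree}, these maps combine to a local homeomorphism $h_{j+1}$.

Two points with the same image have close $\pi$-images. So if one lies in the restricted domain of $h_\alpha$ and the other in that of $h_j$, the latter lies in the region \eqref{eq:agree}. Both then have the same image under the original injective map $h_\alpha$, and they coincide. Thus $h_{j+1}$ is injective. Since the displacement is small, its image contains $T'|V_{j+1}(s_{j+1})$. After $J$ steps we obtain $h$.

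If $A$ is open and $\omega$ has zeros, apply the above to $A\cap\{\omega>0\}$, and extend by the identity over the zeros. By Definition \ref{def:structure}(2) and the displacement bound, the extension and its inverse are continuous.
\end{proof}

\begin{prop}\label{prop:exist}
There is a constant $c_0>0$, depending only on the doubling constant, with the following property. If $\omega$ is a scale function, positive on $A$, and there is a $\delta$-approximation at $(y,\omega(y))$ for each $y\in A$, then there is a $\tau(\delta)$-structure at scale $c_0\omega$ over $A$.
\end{prop}
\begin{proof}
We first patch two structures. Let $T,T'$ be $\delta$-structures at scale $\omega$ over $A_1$ and $A'_1$, respectively. Take an isomorphism $h$ over $A_1\cap A'_1$. Choose an invariant open set $O$ between $T|A_{1/2}$ and $T|A_{2/3}$, and choose $O'\subset T'$ likewise. Glue $O$ to $O'$ by the restriction of $h$ to $O\cap h^{-1}(O')$.

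The closure of this set in $O$ lies over $A_1\cap A_1'$, where $h$ is defined. So the graph of the gluing map is closed in $O\times O'$, and the glued space is Hausdorff. Define $\pi$ on it using $T$ on $O$ and $T'$ elsewhere. For $y\in A$, every point of $O'$ over $B(y,\omega(y)/5)$ is identified with a point of $O$, and symmetrically for $y\in A'$. Hence the restricted charts make the glued space a $\tau(\delta)$-structure at scale $\omega/10$ over $A\cup A'$.

Now use the colored cover from the previous proof. For each color, take the disjoint union of the domains of the given approximations at the points $y_\alpha$, with the approximations as $\pi$. For any fixed $0<c\le1/100$, this is a $\tau_c(\delta)$-structure at scale $c\omega$ over the union of the corresponding balls $B_\alpha(1/2)$. Patch the $J$ colors one after another, at the scales $10^{-2}\omega,10^{-3}\omega,\dots$. Together these steps reduce the radius of each ball by less than $\omega(y_\alpha)/4$. The remaining balls still cover $A$.
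\end{proof}

\begin{cor}\label{cor:exist}
If $\Phi$ is $\delta$-straight at $z$, there is a locally compact $\tau(\delta)$-structure at scale $\rho$ over a neighborhood of $z$ in $X_0$. For $k=0$ and any $\delta$, there is a locally compact $\delta$-structure at scale $\rho$ over a neighborhood of $Z$.
\end{cor}
\begin{proof}
Let $V$ be a small open neighborhood of $z$, or of $Z$. Lemma \ref{lem:approx} and Proposition \ref{prop:exist}, with $\omega=\rho/c_0$, give a structure over $V\setminus Z$. Keep only the union of its charts. Add the points of $\eta_0^{-1}(V\cap Z)$, with the topology, the involution and the map $\Phi_T$ prescribed by Definition \ref{def:structure}(2). The local oscillation of $\pi$ is at most $\tau(\delta)\rho$, so this defines a second countable Hausdorff topology, and $\Phi_T$ is continuous.

A sequence whose $\pi$-image converges to a point over $V$ either converges to an added point or eventually lies in a compact part of a chart. This gives local compactness. The involution is continuous at a single point because $\eta_0$ is proper and $\eta_0\pi$ is invariant up to $\tau(\delta)\rho$. At a double point, continuity follows from Lemma \ref{lem:sheets}.
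\end{proof}

\section{Stability at all scales}\label{sec:stab}

Let $T$ be a structure at scale $\rho$. We call it \emph{$\e$-stable at $z\in X_0$} if there is $s>0$ such that
\begin{equation}\label{eq:stable}
\begin{gathered}
\text{$T$ has an $\e$-chart at $(y,r)$ whenever}\\
\text{$y\in X_0\cap B(z,s)$, \ $0<r\le s$ \ and \ $r\ge\rho(y)$.}
\end{gathered}
\end{equation}
This is automatic if $z\notin Z$. The goal of this section is the following.

\begin{thm}\label{thm:stable}
For every $\e>0$ and $0\le k\le m$ there is $\delta>0$ with the following property. If $\Phi=(\Phi_1,\dots,\Phi_k)$ is $\delta$-straight at $z\in Z$, and $T$ is a $\delta$-structure at scale $\rho$ over a neighborhood of $z$, then $T$ is $\e$-stable at $z$.
\end{thm}

Fix $\e_0>0$ so small that the results of Section \ref{sec:glue} apply with the errors $\tau(\e_0)$ occurring below, and that these errors are less than $10^{-3}$. Let $\delta\le\e_0$. Let $V\subset X_0$ be an open set over which $T$ is a $\delta$-structure, and such that $\Phi$ is $\delta$-straight at each point of $V\cap Z$. All balls in this section are taken in $X_0$ unless stated otherwise.

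For $z\in V$, let $\mu(z)$ be the supremum of those $s$ for which $B(z,s)\subset V$ and \eqref{eq:stable} holds with $\e=\e_0$. Put $\mu(z)=0$ if there is no such $s$, or if $z\notin V$. The function $\mu$ is $1$-Lipschitz. The set
\[
S=V\cap\{\mu=0\}
\]
is a relatively closed subset of $V\cap Z$. We regard $\tilde S=\eta_0^{-1}(S)$ as a subset of $T$.

\begin{lem}\label{lem:key}
Let $z\in V\cap Z$. If $\Phi$ is injective on $S\cap B(z,s)$ for some $s>0$, then $T$ is $\tau(\delta)$-stable at $z$.
\end{lem}
The set $S\cap B(z,s)$ is allowed to be empty.

\begin{proof}
Take $s$ so small that $B(z,2s)\subset V$, that $\rho\le s/100$ on this ball, and that Lemma \ref{lem:approx}(1) applies at its points up to scale $s/c_0$. Fix $0<r_0\le s/1000$. We shall construct $\tau(\delta)$-charts at $(y,r_0)$ for all $y\in B(z,s/20)$ with $\rho(y)\le r_0$. This proves the lemma.

\head{Step 1. A limit map.}
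Put $r_j=2^{-j}r_0$ and
\[
\omega=\max\{\rho,\min\{c_0\mu/10,\ \delta r_0\}\},\qquad \omega_j=\max\{\omega,r_j\}.
\]
The zero set of $\omega$ in $V$ is $S$, and $T$ is an $\e_0$-structure at scale $\omega$ over $V$. Proposition \ref{prop:exist} gives $\tau(\delta)$-structures $T_j$ at scale $\omega_j$ over $B(z,s)$.

By Proposition \ref{prop:unique}, there is an isomorphism $\iota_j$ from $T_j$ to $T$ over $B(z,s)\cap\{\omega\ge r_j\}$. On the domain of $\iota_j$ we replace the map $\pi$ of $T_j$ by $\pi\iota_j$. Then $\iota_j$ has displacement zero, and $T_j$ is a $\tau_j$-structure, where
\[
\tau_j=\tau(\delta)\ \text{ if } r_j>\delta r_0,\qquad \tau_j=\tau(\e_0)\ \text{ otherwise}.
\]
Indeed, in the first case $\omega=\rho$ on $\{\omega\ge r_j\}$.

Both $T_j$ and $T_{j+1}$ are structures at scale $\omega_{j+1}$. The relative part of Proposition \ref{prop:unique} gives an isomorphism $R_j$ from $T_j$ to $T_{j+1}$ over $B(z,s/2)$ that equals $\iota_{j+1}^{-1}\iota_j$ over $B(z,s/2)\cap\{\omega\ge2r_j\}$. Its displacement vanishes there. Elsewhere over $B(z,s/2)$ it is at most $\tau(\tau_{j+1})r_j$, or $\tau(\e_0)r_j$ in all cases.

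Choose an invariant open set $O\subset T_0$ between the parts over $B(z,s/4)$ and $B(z,s/3)$. The maps $R^j=R_{j-1}\cdots R_0$ are defined on $O$. For $t\in O$, the sequence $\pi R^j(t)$ converges to some $p\in C_0$. If $\omega(\eta_0(p))>0$, then $\iota_jR^j(t)$ is eventually constant, and we let $R(t)$ be its value. Otherwise we put $R(t)=p\in\tilde S$. Summing the displacements gives
\begin{equation}\label{eq:displ}
|\pi R,\pi R^j|\le\tau(\e_0)r_j,\qquad |\pi R,\pi|\le\tau(\delta)r_0.
\end{equation}
For the second bound, the terms with $r_j\le\delta r_0$ contribute at most $4\delta r_0$.

Near a point outside $R^{-1}(\tilde S)$, the map $R$ equals $\iota_jR^j$ for one $j$. Near a point of $R^{-1}(\tilde S)$, the oscillation of $\pi R^j$ is at most $r_j$. By \eqref{eq:displ} and Definition \ref{def:structure}(2), $R:O\to T$ is therefore continuous. It preserves the map to $\R^k$. It is equivariant; over a double point of $S$ this follows from Lemma \ref{lem:sheets}(1), applied to the charts of $T_j$.

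Over $B(z,s/5)$ the map $R$ is proper, since the relevant part of $T_0$ has compact closure in $O$. There it is bijective off $\tilde S$, because it is locally some $\iota_jR^j$. It also covers each $p\in\tilde S$ over this ball. Indeed, there are points $t_j$ with $|\pi R^j(t_j),p|\le r_j$, so $R(t_j)\to p$, and properness applies.

\head{Step 2. Shrinking.}
Let $S'=S\cap\overline{B(z,s/8)}$ and $\tilde S'=\eta_0^{-1}(S')$. Choose a compact invariant neighborhood $D$ of $T|\overline{B(z,s/8)}$ lying over $B(z,s/5)$. Fix invariant metrics on $D$ and on $D'=R^{-1}(D)$. Let $\ca G$ be the group of admissible homeomorphisms of $O$ that are the identity outside $D'$.

\begin{slem}\label{slem:shrink}
For all $\beta,\gamma>0$ there is $h\in\ca G$ such that $|Rh,R|<\beta$ and ${\rm diam}\,h(R^{-1}(p))<\gamma$ for every $p\in\tilde S'$.
\end{slem}
\begin{proof}
Let $p\in\tilde S'$ and $y=\eta_0(p)$. For large $j$, Lemma \ref{lem:approx}(2) and Lemma \ref{lem:models}(1) give a chart of $T_j$ at $(y,0.9r_j)$ whose model is $\R^k\times Q'$, with $Q'$ a cone or a pair of cones. Compose it with $(R^j)^{-1}$ to get an embedding $\vartheta$ into $O$. Put $b=r_j/20$, and let $|w|$ denote the distance of $w\in Q'$ from the vertex of its cone. We call
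\[
\vartheta\bigl(B(\Phi(y),b)\times\{|w|<2b\}\bigr)
\]
a \emph{box}, and its subset $\{|w|<b\}$ the \emph{core}.

By \eqref{eq:displ}, a neighborhood $W$ of $p$ in $D$ has its whole preimage $R^{-1}(W)$ in one component of the core. We can take $W\subset\pi^{-1}(B^{C_0}(p,b/2))$. As $j\to\infty$, the $R$-image of each component of the box shrinks to $p$ or $\sigma p$. We call the largest diameter of these images the \emph{size} of the box. So $p$ has boxes in $D'$ of arbitrarily small size.

Put $L=2^k$. We choose finite families of boxes at levels $L,L-1,\dots,1$, in this order. At level $i$, the boxes have size less than $\beta_i<\beta/L$, and their sets $W$ cover $\tilde S'$. Take $\ell_i>0$ so that the $\ell_i$-ball in $D$ about each point of $\tilde S'$ lies in one such $W$. The subsequent levels are chosen so that
\begin{equation}\label{eq:levels}
\beta_1+\dots+\beta_{i-1}<\ell_i/2.
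\end{equation}

Cover $\Phi(S')$ by the closed cubes $I$ of a fine grid that meet it. Enlarge each slightly to an open cube $I'$. Color them with $L$ colors so that the cubes $I'$ of each color are disjoint. The map $\Phi$ is injective on the compact set $S'$. So, if the grid is fine enough, the points of $\tilde S'$ over each $I'$ lie within $\min_i\ell_i/2$ of a single orbit in $\tilde S'$. To a cube of color $i$ we can therefore assign a box of level $i$ with two properties: its base ball contains $\overline{I'}$, and for each $p\in\tilde S'$ over $I$, the $\ell_i/2$-ball about $p$ lies in $W$ or in $\sigma W$.

In this box we squeeze radially in the cone factor, keeping the $\R^k$-coordinate. We take the squeeze to be the identity outside $I'$ and near $\{|w|=2b\}$, and to map the core over $I$ into an arbitrarily thin set $\{|w|<b'\}$. This is an element of $\ca G$. Squeezes of the same color have disjoint supports. Let $h_i$ be their product for color $i$, and put $h=h_L\cdots h_1$. Whatever the numbers $b'$ are, we have $|Rh_i,R|<\beta_i$, and hence $|Rh,R|<\beta$.

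Let $p\in\tilde S'$ lie over a cube $I$ of color $i$. By \eqref{eq:levels}, the set $h_{i-1}\cdots h_1(R^{-1}(p))$ lies in one component of the core assigned to $I$. It also lies in a single fiber of the map to $\R^k$. Thus $h_i$ makes its diameter as small as we wish, uniformly in $p$ and in the choice of $h_1,\dots,h_{i-1}$. Now choose the numbers $b'$ in the order $i=L,L-1,\dots,1$, using at each stage the uniform continuity of $h_L\cdots h_{i+1}$. This gives ${\rm diam}\,h(R^{-1}(p))<\gamma$.
\end{proof}

\head{Step 3. The charts.}
Let $\ca E$ be the closure of $\{Rg\mid g\in\ca G\}$ in the space of continuous maps $D'\to D$ with the uniform metric. It is complete, and its elements are admissible surjections. For a compact set $A\subset D$ and $\gamma>0$, the maps whose fibers over $A$ have diameter less than $\gamma$ form an open subset of $\ca E$.

This subset is dense if $A\cap\tilde S=\emptyset$, because it contains every $Rg$. It is also dense if $A=\tilde S'$. Indeed, given $g$, take $h$ from Sublemma \ref{slem:shrink}. Then $Rh^{-1}g$ is $\beta$-close to $Rg$, and its fibers $g^{-1}h(R^{-1}(p))$ over $\tilde S'$ are small by uniform continuity of $g^{-1}$.

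By Baire's theorem, there is $R'\in\ca E$, arbitrarily close to $R$, that is one-to-one over $\tilde S'\cup(D\setminus\tilde S)$. It is a closed map, so it restricts to an isomorphism from $T_0$ to $T$ over $B(z,s/10)$. Over $\{\rho\le3r_0\}$, the map $\pi$ of $T$ has local oscillation at most $\tau(\delta)r_0$. Hence, if $R'$ is close enough to $R$, \eqref{eq:displ} shows that the displacement of $R'$ over $\{\rho\le2r_0\}$ is at most $\tau(\delta)r_0$.

If $y\in B(z,s/20)$ and $\rho(y)\le r_0$, then $\omega_0(y)=r_0$. Composing the chart of $T_0$ at $(y,r_0)$ with $R'$ gives the required chart of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
We use reverse induction on $k$. For $k=m$ the statement is vacuous by Lemma \ref{lem:approx}(1). Assume it for $k+1$. We take $\delta$ small in terms of $\e$, $\e_0$ and the constant given by the induction hypothesis for $\e_0/2$. Define $V$ and $S$ as above, with $z\in V$.

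We claim that for each $z'\in S$,
\begin{equation}\label{eq:graph}
|\Phi(y)-\Phi(z')|\ge\delta|y,z'|\quad\text{for all $y\in S$ close enough to $z'$}.
\end{equation}
Otherwise, by Lemma \ref{lem:complement}, there is $y\in S$ at which $(\Phi,|z',\cdot|)$ is $\tau(\delta)$-straight. Corollary \ref{cor:exist} gives a $\tau(\delta)$-structure $T'$ for this map, at scale $\rho$ near $y$. By induction, $T'$ is $\e_0/2$-stable at $y$. Forget the last coordinate. Proposition \ref{prop:unique} then gives an isomorphism from $T'$ to $T$ near $y$, with displacement at most $\tau(\delta)\rho$. It carries the charts of $T'$ to $\e_0$-charts of $T$. So $\mu(y)>0$, contradicting $y\in S$.

Let $S_j$ be the set of $z'\in S$ for which the inequality in \eqref{eq:graph} holds for all $y\in S\cap B(z',1/j)$. These sets are closed in $S$ and cover $S$. If $S\ne\emptyset$, Baire's theorem shows that some $S_j$ has an interior point $z'$ relative to $S$. Then $\Phi$ is injective on $S$ near $z'$. By Lemma \ref{lem:key}, $T$ is $\e_0$-stable at $z'$, a contradiction.

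Hence $S=\emptyset$. Lemma \ref{lem:key} now applies at $z$ and shows that $T$ is $\e$-stable there.
\end{proof}

\section{Local structure at thin points}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Throughout the proof $k=0$.

\head{Step 1. The involution.}
Fix a small $\delta$. By Corollary \ref{cor:exist}, there is a $\delta$-structure $T$ at scale $\rho$ over a neighborhood of $Z$. Forget its involution, and use the identity of $C_0$ as control system. Restricting the charts to balls, we see that $T$ is a $\tau(\delta)$-structure at scale $\rho\circ\eta_0/10$ near $\tilde Z$. The same is true of $C_0$ itself, with $\pi={\rm id}$, by the pointed part of Theorem \ref{thm:stability} and compactness.

Proposition \ref{prop:unique} gives a homeomorphism from a neighborhood of $\tilde Z$ in $T$ onto an open set $U\subset C_0$. It fixes $\tilde Z$ and has displacement at most $\tau(\delta)\rho\circ\eta_0$. Shrink its domain to be invariant, and transport $\sigma$ to an involution $F$ of $U$. With the inclusion as $\pi$, the pair $(U,F)$ is then a $\tau(\delta)$-structure at scale $\rho$ near $Z$, for the control system $\eta_0$. Put $g=|\cdot,\tilde Z|+|F(\cdot),\tilde Z|$, after shrinking $U$ so that this is finite.

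\head{Step 2. Proof of (2).}
Let $x\in Z$, and put $\omega=|\cdot,x|/10$. Near $x$ we have $\omega\ge\rho$. By Theorem \ref{thm:stable}, $(U,F)$ is a $\tau(\delta)$-structure at scale $\omega$ near $x$.

Choose a map $\pi:K_x\to C_0$ realizing the convergence to the tangent cones, with error $o(r)$ on $K_x(r)$, and sending only the vertices to $\eta_0^{-1}(x)$. By (L4) and Proposition \ref{prop:blow}, we have $|\eta_0\pi(a),\eta_0\pi(b)|=\bar d(a,b)+o(r)$ on $K_x(r)$. Thus $(K_x,\sigma_x)$ is a $\delta$-structure at scale $\omega$ near $x$, with inclusions as charts. Proposition \ref{prop:unique} gives the required equivariant homeomorphism.

\head{Step 3. Thickening.}
Set
\[
X^+=X\cup\{\eta(p,t)\mid 0\le t\le\rho(\eta_0(p))\}.
\]
At a thick point, $u$ has positive derivative in some direction, by (L2). By (A3), $X_0\setminus Z$ is therefore locally collared in $X\setminus Z$. By Brown's theorem \cite{Br}, it is collared. Narrow the collar so that it is closed and its arc at $y$ has diameter at most $|y,Z|/2$.

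The map $\eta_0$ is a homeomorphism from $C_0\setminus\tilde Z$ onto $X_0\setminus Z$. So $X^+\setminus Z$ is $X\setminus Z$ with an outer collar attached. Compressing the union of the two collars onto the inner one gives a homeomorphism
\begin{equation}\label{eq:compress}
X^+\to X,\qquad \eta(p,\rho(\eta_0(p)))\mapsto\eta_0(p).
\end{equation}
It is the identity on $Z$, and it is continuous there, together with its inverse, because the arcs shrink.

\head{Step 4. Proof of (1).}
We now use the identity of $Y$ as control system. Let
\[
H=\bigl((U\setminus\tilde Z)\times(-2,2)\bigr)/(p,s)\sim(Fp,-s),
\]
with trivial involution, and define
\[
\pi[p,s]=\eta(p,s\rho(\eta_0(p)))\qquad(s\ge0),
\]
choosing either representative when $s=0$. Let $A$ be the intersection of $X^+\setminus Z$ with a small neighborhood of $Z$.

We check that $H$ is a $\tau(\delta)$-structure at scale $\rho/10$ over $A$. For $y\in A$, let $y_0$ be a nearest point of $X_0$, and put $r=\rho(y_0)$. As $y$ approaches $Z$, the function $\rho/r$ tends to $1$ on $B(y,10r)$. By Lemma \ref{lem:thin}, the points of $X$ in this ball are within $o(r)$ of $X_0$. By Proposition \ref{prop:blow}, formula \eqref{eq:dist} holds in this ball with an error $o(r)$ in the distance. A chart $\theta:Q(r)\to U$ at $(y_0,r)$ induces an open embedding
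\[
[a,t]\mapsto[\theta(a),t/r]
\]
of the subset $\{a\in Q(r),\ |t|<2r\}$ of $\hat Q$ into $H$. By these observations, its restriction to the ball of radius $\rho(y)/10$ about the point corresponding to $y$ is a $\tau(\delta)$-chart.

The space $Y$, with $\pi={\rm id}$, is also a $\delta$-structure at scale $\rho/10$ over $A$, by Theorem \ref{thm:stability}. Put
\[
D=\{\eta(p,t)\in A\mid t\ge0.9\rho(\eta_0(p))\}.
\]
The restriction of $\pi$ to $\{1/2<s<3/2\}\subset H$ is an isomorphism over $D_{1/2}$ with displacement zero. Proposition \ref{prop:unique} gives an isomorphism $h$ from $H$ to $Y$ over $A$, with displacement at most $\tau(\delta)\rho$, that equals $\pi$ over $D$.

Near $Z$, the map $h$ takes $\{|s|\le1\}$ onto $X^+\setminus Z$. Indeed, it maps $\{0.9\le s\le1\}$ onto $D$ by the formula for $\pi$. The displacement bound shows that the points with $|s|<0.9$ are mapped into $X^+$, and that the points of $A\setminus D$ have preimages with $|s|<1$.

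The substitution $t=sg(p)$ identifies $\{|s|\le1\}$ with $G(U,F,g)\setminus\{g=0\}$. Extend $h$ by $[p,0]\mapsto\eta_0(p)$ for $p\in\tilde Z$. The fibers of $\eta_0$ over $Z$ are the orbits of $F$, so the extension is injective. It is continuous in both directions, since $\rho$ and the displacement tend to $0$ at $Z$. After shrinking $U$, we obtain a homeomorphism of $G(U,F,g)$ onto an open neighborhood of $Z$ in $X^+$. It sends $[p,g(p)]$ to $\eta(p,\rho(\eta_0(p)))$, and no other points go to the outer face of $X^+$. Its composition with \eqref{eq:compress} is the required map $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local} and Corollaries \ref{cor:conj} and \ref{cor:N0}]
By Theorem \ref{thm:global}(2), identify $K_x(\e)$, for small $\e$, with a compact invariant neighborhood of $\eta_0^{-1}(x)$ in $U$. Restrict $\Psi$ to the part of $G(U,F,g)$ over it. Replacing $g$ by a small multiple of the distance in $K_x$ from its zero set does not change the topology. This proves Theorem \ref{thm:local}.

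In case (b), the model is $\{0\le t\le g\}$ over a ball in $K_x=T_x(N_0)$. In case (a), it is $\{|t|\le g\}$ over a ball in one of the two cones, each isometric to $T_x(N_0)$. The map $t\mapsto t+g$ identifies it with $\{0\le t\le2g\}$. This proves Corollary \ref{cor:conj}.

At a thin point, Corollary \ref{cor:N0} describes the subset $\{|t|=g\}$ of the model. Near a thick point, $\eta_0$ is a homeomorphism because $Z$ is closed, and Perelman's theorem applies to $C_0$.
\end{proof}

\begin{ex}\label{ex:sharp}
Let $L$ be a closed Riemannian manifold with an isometric involution $\sigma$, with $L/\sigma$ connected. Let $A\subsetneq L$ be any nonempty closed invariant set, and choose a smooth invariant function $g\ge0$ with zero set $A$. Let $S_i$ be a circle of length $1/i$, and put
\[
M_i=\bigl(\{(a,t)\in L\times\R\mid |t|\le g(a)+1/i\}\times S_i\bigr)/\mathbb Z_2.
\]
The generator acts by $(a,t)\mapsto(\sigma a,-t)$ on the first factor and by a half-turn on the second, so the action is free. The curvatures and the second fundamental forms of $M_i$ are uniformly bounded, and \eqref{eq:class} holds. The limit is $G(L,\sigma,g)$ with its length metric, and its thin set is $A/\sigma$. A point $a\in A$ gives a thin point of kind (a) if $\sigma a\ne a$, of kind (b) if $\sigma$ is the identity, and of kind (c) if $a$ is a fixed point of a nontrivial $\sigma$. Thus, already over Euclidean cones, the zero set in Theorem \ref{thm:local} is subject to no condition beyond being closed, invariant and containing the vertices.
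\end{ex}

\end{document}
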